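# Emergent string-net orders from iterative (1+1)D gauging of fusion category symmetries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Repeated gauging of a spin chain is known to build quantum double models when the symmetry is a finite group. We extend the construction to every unitary fusion category, including anomalous and non-invertible symmetries. With gauge fields in the regular object, any sequence of gaugings gives exactly a Levin–Wen ground state. Our main result concerns general Q-systems, for which this exact solution is lost. If nearest-neighbour symmetric operators generate all symmetric operators, we prove that the iterated gauging map equals the Levin–Wen map up to a quasi-local unitary, for all inputs at once. The output therefore has a gapped parent Hamiltonian, and every gapped boundary arises from a suitable input. One qubit per site suffices for doubled Fibonacci order and for the entire $SO(3)_k$ series. The generation hypothesis cannot be dropped: gauging the algebra of functions on $S_4/S_3$ gives power-law correlations.

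---

Gauging a finite symmetry of a spin chain leaves a dual symmetry on the gauge fields [1]. Garre-Rubio [2] showed that for Abelian groups the step can be repeated indefinitely. The layers then assemble into a 2D quantum double whose boundary is fixed by the input state. The construction has since been extended to other stabilizer codes [3] and, by Blanik and Garre-Rubio, to the quantum doubles of all finite groups [4], using the categorical gauging maps of Ref. [5].

General string-net orders [6] have remained out of reach. Liu [7] notes that iterative gauging appears incompatible with anomalous symmetries. He proposes a different layered construction, which is verified on examples such as the double semion and conjectured to be general. All of these models are exactly solvable, so they do not tell us what happens when gauging fails to produce a fixed point.

In this work we treat both questions. Theorem 1 obtains every string-net order exactly. Once gauging is written in a suitable form, it follows from ideas behind the isometric form of string-net states [8] and the circuits between Morita equivalent models [9]. Theorem 2 is the main result: it determines the phase when no exact solution is available. Its proof shows that the 1D channel underlying the construction mixes rapidly, and turns this estimate into an exact unitary equivalence.

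The relation between symmetric 1D channels and topological isometric tensor networks has also been explored in Refs. [10,11]. Our qubit examples resemble the quantum nets of Refs. [12,13], which have different weights and whose gap is supported by numerics. They also resemble the monitored golden chain of Ref. [14].

***Gauging*** – Take a ring of $n$ sites $\mathbb C[G]$, with $G$ acting by left multiplication $L_g$. The map of Refs. [1,2] is proportional to $\sum_{\{g_i\}}\bigotimes_i L_{g_i}\otimes|g_ig_{i+1}^{-1}\rangle$. Acting on $|x_1\cdots x_n\rangle$ and substituting $y_i=g_ix_i$ gives

$$\mathcal G\propto\sum_{\{y_i\}}|y_1\cdots y_n\rangle_{\rm matter}\otimes {\rm KW}\cdot\bigotimes_iR_{y_i}. \tag{1}$$

Here $R_y|x\rangle=|xy^{-1}\rangle$, and ${\rm KW}|z\rangle=\bigotimes_i|z_i^{-1}z_{i+1}\rangle$ is the Kramers–Wannier map. The $R_y$ form a basis of the symmetric on-site operators. Gauging thus applies one of them, records the choice in the matter site, and dualizes. This description does not need an on-site symmetry.

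Let $A$ be an indecomposable Q-system (a C\*-Frobenius algebra) in a unitary fusion category $\mathcal C_1$. It splits as $A=\bar XX$, where juxtaposition means tensor product. Here $X\in\mathcal M_{01}$ for a unitary multifusion category $\mathcal M=\bigoplus\mathcal M_{ab}$ with $\mathcal M_{11}=\mathcal C_1$, and $\mathcal C_0=\mathcal M_{00}$ is the dual category [15].

We use the standard spherical trace and give each Hom space the inner product ${\rm tr}(u^\dagger v)$. We write $d_c$ for quantum dimensions, $\delta=d_X$, and $n_c(Y)$ for the multiplicity of a simple object $c$ in $Y$. The number $\mathcal D=\sum_{c\in{\rm Irr}\,\mathcal M_{ab}}d_c^2$ does not depend on $a,b$.

A ring of $n$ sites $Y\in\mathcal C_0$ has symmetric states $\mathcal K(Y)={\rm Hom}(1,Y^n)$, and its symmetric operators on $k$ consecutive sites form ${\rm End}(Y^k)$ [16]. Regrouping the strands by one step is a unitary ${\rm KW}:\mathcal K(X\bar X)\to\mathcal K(\bar XX)$. For groups it is the map in Eq. (1), up to normalization.

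A *weight* on $Y'$ is a strictly positive $\sigma\in{\rm End}(Y')$ whose block $\sigma_c$ on each nonzero multiplicity space has matrix trace $d_c$. It is *regular* if $Y'$ contains every simple object of its component $\mathcal M_{ab}$. If every simple object in $Y$ occurs in $Y'$, then

$$V=\sum_{v}\sigma^{1/2}v\otimes|v\rangle \tag{2}$$

is an isometry, where $v$ runs over an orthonormal basis of ${\rm Hom}(Y,Y')$. We take $Y'=X\bar X$ and define the gauging map as $\mathcal G={\rm KW}\cdot V^{\otimes n}$. The registers $|v\rangle$ are the matter, and the new sites $\bar XX=A$ are the gauge fields. We consider two choices.

- **Minimal gauging.** The object $X$ is arbitrary, $Y=X\bar X$, and $\sigma$ is the central weight $\tau_c=d_c/n_c$.
- **Regular gauging.** The object $X$ is the sum of all simple objects $m\in\mathcal M_{01}$, with weight $\sigma_X=\bigoplus_m d_m$. The site $Y$ is arbitrary and $\sigma=\sigma_X\otimes\sigma_{\bar X}/\mathcal D$.

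For a group, both reduce to Eq. (1) in another basis of the matter. Every Morita class of Q-systems has a regular representative. In particular $\mathcal M_{01}=\mathcal C_1$ is always allowed, so an anomaly is no obstruction. The price is that ${\rm Hom}(1,A)$ may have dimension larger than one.

***The emergent dual symmetry*** – The map $\mathcal G$ has the usual properties of gauging. Its image is the joint $+1$ eigenspace of the commuting Gauss projectors $V_iV_i^\dagger$, each acting on one matter site and two adjacent gauge fields. A symmetric operator $a$ on $k$ sites becomes the local operator $V^{\otimes k}a(V^\dagger)^{\otimes k}$. As for the maps of Ref. [5], $\mathcal G$ is a duality up to local gates.

The point of Eq. (2) is the division between matter and gauge fields. The output lies in ${\rm matter}\otimes\mathcal K(\bar XX)$, so the dual symmetry acts on the gauge fields alone. It can be gauged without touching earlier layers.

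***2D lattice from iterated gauging*** – Let $\mathcal G^{(T)}$ be the composition of $T$ gauging maps. It is a brickwork of gates (2) on $2n$ strands, which forms a rotated square lattice on a cylinder with one matter site per vertex. The last layer of gauge fields is always taken in its symmetric subspace. We regard it as one more vertex, which closes the cylinder to a disc.

We use a standard property of the Levin–Wen model on a disc with free boundary legs. Its edge and plaquette projectors commute, and their joint $+1$ eigenspace is the image of the adjoint of the map that evaluates a labelled graph with a factor $\sqrt{d}$ on each internal edge. See Refs. [17,18] for fusion categories and Ref. [19] for the multifusion model.

For regular gauging, the steps may all be different. Let step $j$ use any Morita equivalence $\mathcal M_{j-1,j}$ between $\mathcal C_{j-1}$ and $\mathcal C_j$, so that the faces in row $j$ have type $\mathcal C_j$.

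**Theorem 1.** *For every sequence of $T\ge3$ regular gaugings,*

$$\mathcal G^{(T)}\psi=\mathcal D^{-nT/2}\sum_{m,v}\Big(\prod_e\sqrt{d_{m_e}}\Big)\,|v\rangle\otimes{\rm ev}(v)\,\psi . \tag{3}$$

*Here $m$ labels the edges leaving the gates by simple objects, $v$ assigns a basis morphism to each gate, and ${\rm ev}(v)$ is their composition. The image of $\mathcal G^{(T)}$ is exactly the ground space of the Levin–Wen model on this lattice. A circuit of bounded depth and range, acting on the matter and ancillas, changes the type of every face not touching the last layer to $\mathcal C_0$.*

The proof is in Appendix A. The bulk order is the Drinfeld centre $\mathcal Z(\mathcal C_0)$. Taking $\mathcal M_{01}={\rm Vec}$ gives the quantum doubles of Refs. [2,4]. Taking $\mathcal C_0={\rm Vec}_G^\omega$ gives all twisted quantum doubles.

***Twisted and partial gauging*** – Gauging a subgroup with a 2-cocycle corresponds to a choice of module category, so Theorem 1 covers it with regular gauge fields. Such choices can vary from layer to layer without changing the bulk phase on the cylinder.

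***Gauging away from fixed points*** – We now iterate the minimal gauging, alternating $X$ and $\bar X$. We discard simple objects that occur in no alternating word in $X,\bar X$, so that $\mathcal C_1$ is generated by $A$. For an interval $I$ of strands, let $X_I$ be their product and $P_I={\rm End}(X_I)$.

In general the central weight is not a product of regular weights on the two strands, and the proof of Theorem 1 does not apply. We assume instead:

**(G)** For all sufficiently long intervals $I$, the algebra $P_I$ is generated by the algebras of the neighbouring pairs of strands in $I$.

This says that the nearest-neighbour terms have no symmetry beyond the prescribed one. It holds whenever $X$ contains all simple objects of $\mathcal M_{01}$ (Appendix A), but also for much smaller $X$.

**Theorem 2.** *Assume (G). For every sufficiently large even $t$, and all sufficiently large $n$ and $T$ divisible by $t$, the iterated minimal gauging satisfies*

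$$\mathcal G^{(T)}\otimes|0\rangle=U\,\big(\mathcal G_{\rm LW}\otimes|0\rangle\big). \tag{4}$$

*The map $\mathcal G_{\rm LW}$ is Eq. (3) for the single category $\mathcal C_0$, with $2T/t$ rows of $n/t$ vertices and blocks of $t$ strands as input legs. The ancillas $|0\rangle$ form a product state and have bounded local dimension. The unitary $U$ is the unit-time evolution under a time-dependent Hamiltonian with exponentially decaying interactions, acting on the last layer by symmetric operators.*

*Moreover, the image of $\mathcal G^{(T)}$ is exactly the ground space of a frustration-free Hamiltonian $H$ without ancillas, with exponentially decaying terms and gap at least $1$. All bounds are independent of $n$ and $T$.*

Equation (4) is exact and holds for every input. It places the bulk in the Levin–Wen phase $\mathcal Z(\mathcal C_0)\simeq\mathcal Z(\mathcal C_1)$.

The proof has three parts. Tracing out the matter leaves a brickwork of local twirls, which mixes an interval of length $2t$ within $t$ layers (Appendix B). Two rows of Levin–Wen gates can then be inserted after every $t$ layers, at the cost of local unitaries close to the identity. Finally, the inserted rows turn all other gates, and the errors, into operators on the matter (Appendix C).

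***Tensor networks of qubits*** – Let $X$ be the spin-$\tfrac12$ object of $SU(2)_k$, with $k\ge2$. Then $P_I$ is generated by the Jones projections $e_i$, so (G) holds. Each matter site is a qubit, and the gate is

$$V=e_i\otimes|0\rangle+(1-e_i)\otimes|1\rangle .$$

The 2D state is the coherent record of alternating measurements of the even and odd $e_i$. By Theorem 2 it is gapped and has the order $\mathcal Z(SO(3)_k)$, where $SO(3)_k$ is the category of integer spins. For $k=2,3,4$ this gives the toric code, doubled Fibonacci and the quantum double of $S_3$.

Some hypothesis like (G) is needed.

**Proposition 3.** *Let $A\in{\rm Rep}(S_4)$ be the algebra of functions on $S_4/S_3$, and apply iterated minimal gauging to the maximally mixed symmetric input. As $n\to\infty$, two matter qubits in the same column, $4j$ layers apart, have connected correlation at least $\frac34(4j+3)^{-2}$. Hence Eq. (4) fails for every choice of Levin–Wen model.*

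The proof is in Appendix D. The regular representative of the same Morita class gives the quantum double of $S_4$. The outcome of iterated gauging therefore depends on the algebra and not only on its Morita class.

***Boundary conditions*** – Work in the setting of either theorem, and let $H$ be the bulk Hamiltonian.

**Corollary 4.** *Let $h=\sum_ih_i$ be a Hamiltonian on the input space, with finite-range symmetric terms $h_i\ge0$, nonzero kernel and gap $\Delta$. There are operators $\hat h_i\ge0$ at the input boundary with $\hat h_i\mathcal G^{(T)}=\mathcal G^{(T)}h_i$. They are local for regular gauging and have exponential tails for minimal gauging. The Hamiltonian $H+\sum_i\hat h_i$ has ground space $\mathcal G^{(T)}\ker h$ and gap at least $\min(1,\Delta)$.*

*Proof.* For regular gauging take $\hat h_i=\pi(h_i)$, with $\pi$ from Lemma A2. For minimal gauging apply that lemma to $\mathcal G_{\rm LW}$ and take $\hat h_i=\langle0|U\pi(h_i)U^\dagger|0\rangle$. These operators are self-adjoint and preserve the image of $\mathcal G^{(T)}$, so they also preserve its complement. The total Hamiltonian acts as $h$ on the image and is at least $1$ on the complement. ∎

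Now let $B\in\mathcal C_0$ be any Q-system with ${\rm Hom}(1,B)=\mathbb C$ and multiplication $\mu$, normalized by $\mu\mu^\dagger=1$. Embed $B$ in the input site, or in a block of $t$ strands with $t$ large, and take $h_i=1-\mu^\dagger\mu$. The ground state is the iterated comultiplication of the unit. Inserting it in Eq. (3) gives the Levin–Wen wavefunction with the boundary defined by $B$ [20]. Thus all the gapped boundaries labelled by module categories [21] arise from input states.

***Conclusions*** – Iterated gauging produces every Levin–Wen order together with its gapped boundaries. Under (G) it does so without an exactly solvable choice of gauge fields, and in some non-Abelian cases a qubit per site is enough.

We have worked on the cylinder, and the Hamiltonian of Theorem 2 has exponential tails. We do not know whether the finite-range parent Hamiltonian of the tensor network is also gapped. The classification of the states obtained when (G) fails also remains open.

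## Appendix A: Gluing weighted gates

A *gate* is a finite family $K_r\in{\rm Hom}(Y,Y')$ with $\sum_rK_r^\dagger K_r=1$. It defines an isometry $\sum_rK_r\otimes|r\rangle$, whose register $|r\rangle$ we call the *record*, and a channel $\rho\mapsto\sum_rK_r\rho K_r^\dagger$. Its Choi operator is $\chi=\sum_r|K_r\rangle\langle K_r|$, acting on ${\rm Hom}(Y,Y')$.

Gates with equal $\chi$ differ by a partial isometry of their records, which becomes a unitary after adding ancillas. An inequality between Choi operators implies the same inequality between the channels in the completely positive order $\le_{\rm cp}$, on any chain and with any reference system.

An orthonormal basis of ${\rm Hom}(Y,Y')$ is given by the matrix units of each block $c$, divided by $\sqrt{d_c}$. Hence $\sum_vv^\dagger\sigma v=\bigoplus_c{\rm Tr}\,\sigma_c/d_c=1$, so Eq. (2) is a gate. Its Choi operator is left multiplication by $\sigma$.

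We call the gate (2) a *reset* if its output consists of edges with regular weights $\sigma_1,\dots,\sigma_k$ and

$$\sigma=\mathcal D^{1-k}\,\sigma_1\otimes\cdots\otimes\sigma_k .$$

This $\sigma$ is again a regular weight, because $\sum_{x,y}N_{xy}^cd_xd_y=\mathcal Dd_c$. Regular gauging consists of resets.

**Lemma A1.** *Join two morphisms along a group $Z$ of consecutive strands, inserting $\sigma^{1/2}$ for some positive $\sigma\in{\rm End}(Z)$. Let $\Gamma$ be the resulting linear map from the tensor product of their Hom spaces to the Hom space of the composite. Then*

$$\Gamma\Gamma^\dagger=\sum_z\frac{{\rm Tr}\,\sigma_z}{d_z}\,\Pi_z ,$$

*where $\Pi_z$ projects onto the morphisms that factor through the simple object $z$ across this cut, and $\sum_z\Pi_z=1$.*

*Proof.* Bending legs is unitary for the trace inner product. We may therefore take the two spaces to be ${\rm Hom}(Y,Z)$ and ${\rm Hom}(Z,Y')$, with $\Gamma(a\otimes b)=b\sigma^{1/2}a$. Summing over the bases of normalized matrix units gives

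$$\Gamma\Gamma^\dagger=\sum_zd_z^{-2}\,{\rm Tr}\,\sigma_z\sum_{ij}|e^z_{ij}\rangle\langle e^z_{ij}| .$$

Since $\|e^z_{ij}\|^2=d_z$, the inner sum is $d_z\Pi_z$. ∎

If $Z$ contains all simple objects of its component, then $\Gamma$ is onto. Applying this inductively with $Z$ a single strand proves (G) when $X$ contains all simple objects of $\mathcal M_{01}$.

If $\sigma$ is a regular weight, then $\Gamma\Gamma^\dagger=1$. So *two resets joined along consecutive edges have the Choi operator of a single reset, determined by the external edges alone.* By repetition, the same holds for the four resets around a face. It also holds for a zigzag formed by consecutive resets of one row and the resets of the next row lying between them.

**Lemma A2.** *Let $F$ be two consecutive rows of resets and $J$ a short interval of their input. There is a \*-homomorphism $\pi$ from the symmetric operators on $J$ to operators on nearby records such that $Fa=\pi(a)F$.*

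*Consequently, let $W$ be a unitary acting symmetrically on $J$ and arbitrarily on some other registers. Then $FW=\hat WF$ for a unitary $\hat W$ on those registers and the nearby records, with $\|\hat W-1\|\le\|W-1\|$.*

Here "short" means that the gates over $J$ do not close around the ring.

*Proof.* The zigzag over $J$ can be applied before all other gates of $F$. Its isometry is $\Lambda V$, where $V$ is a single reset and $\Lambda$ is an isometric embedding of its record. Define $\langle v|\pi_0(a)|v'\rangle={\rm tr}(v'^\dagger va)$. Then $Va=\pi_0(a)V$, and $\pi_0$ is a \*-homomorphism by cyclicity of the trace. Put $\pi=\Lambda\pi_0\Lambda^\dagger$ and $\hat W=(\pi\otimes{\rm id})(W)+1-\pi(1)$. ∎

**Proof of Theorem 1.** A gate with output labels $m,m'$ contributes $(d_md_{m'}/\mathcal D)^{1/2}v$, which gives Eq. (3). Pairing Eq. (3) with a basis vector of the last layer shows that it is the adjoint of the weighted evaluation map, with vertices labelled by $v^\dagger$. The quoted property of the Levin–Wen model then identifies its image.

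Now take a face bounded by four gates. Change its type to $\mathcal C_0$, and replace its four edges by the regular objects of the corresponding components of $\mathcal M$. The external edges are unchanged, so the four gates have the same joint Choi operator as before. The change is therefore a unitary on their records and ancillas. Faces without a common vertex can be changed in parallel, so a bounded number of rounds suffices. The open faces between the input legs already have type $\mathcal C_0$. ∎

## Appendix B: Mixing of the layers

From now on $X$ satisfies (G). Let

$$E_I(\rho)=\int u\rho u^\dagger\,du$$

be the twirl over the unitary group of $P_I$. It is the channel of the gate (2) on $X_I$ with the central weight $\tau_I$. It is also the trace-preserving conditional expectation onto the commutant of $P_I$. Tracing out the matter in $\mathcal G^{(T)}$ gives alternating layers of twirls on even and odd pairs.

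All estimates below hold in every finite-dimensional representation of the interval algebras, with any reference system.

**Lemma B1.** *There is $\lambda<1$ such that, for all simple $c$ in the component of $X_I$,*

$$n_c(X_I)=\frac{\delta^{|I|}d_c}{\mathcal D}\big(1+O(\lambda^{|I|})\big). \tag{B1}$$

*If $I_1,I_2,I_3$ are consecutive intervals and $|I_2|\ge\ell$, then both products of $E_{I_1I_2}$ and $E_{I_2I_3}$ lie between $(1\mp\eta_\ell)E_{I_1I_2I_3}$ in the order $\le_{\rm cp}$, with $\eta_\ell=O(\lambda^\ell)$.*

*Proof.* Right multiplication by $X$ and $\bar X$ defines a finite connected bipartite graph on ${\rm Irr}\,\mathcal M_{a0}\sqcup{\rm Irr}\,\mathcal M_{a1}$. Its Perron–Frobenius vector is $(d_c)$, with eigenvalue $\delta$ and squared norm $\mathcal D$ on each half. The squared adjacency matrix is symmetric and primitive on each half, which gives Eq. (B1).

It follows that the Choi operator of $E_I$ is $\mathcal D\delta^{-|I|}\big(1+O(\lambda^{|I|})\big)$. The Choi operator of the product is $\Gamma(\chi_1\otimes\chi_2)\Gamma^\dagger$, where $\Gamma$ joins along $I_2$ with $\sigma=1$. By Lemma A1,

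$$\Gamma\Gamma^\dagger=\sum_z\frac{n_z(X_{I_2})}{d_z}\Pi_z=\frac{\delta^{|I_2|}}{\mathcal D}\big(1+O(\lambda^\ell)\big).$$

Multiplying the three factors gives $\mathcal D\delta^{-|I_1I_2I_3|}\big(1+O(\lambda^\ell)\big)$, as required. ∎

Write $D(\rho|E)=D(\rho\|E\rho)$ for the relative entropy to a trace-preserving conditional expectation. We use data processing and the chain rule

$$D(\rho\|\nu)=D(\rho|E)+D(E\rho\|\nu)\qquad\text{if }E\nu=\nu .$$

They have three consequences:

1. $D(\rho|E')\le D(\rho|E)$ if $E'E=E$.
2. $D(\Phi\rho|E)\le D(\rho|E)$ if the channel $\Phi$ commutes with $E$.
3. $D(\rho\|E\nu)\le D(\rho|E)+D(\rho\|\nu)$ for every state $\nu$.

The next lemma is a form of the approximate tensorization of Refs. [24,25]. We include a proof along their lines.

**Lemma B2.** *Let $E_1,E_2,E$ be trace-preserving conditional expectations with $E_1E=E_2E=E$. If $\Psi=(E_1E_2)^k$ satisfies $0.9E\le_{\rm cp}\Psi\le_{\rm cp}1.1E$, then*

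$$D(\rho|E)\le2k\,[D(\rho|E_1)+D(\rho|E_2)] .$$

*Proof.* By continuity we may take $\rho$ faithful. Consequence 3 gives $D(\rho\|\Psi\rho)\le k[D(\rho|E_1)+D(\rho|E_2)]$. It remains to show $D(\rho\|\Psi\rho)\ge\frac12D(\rho|E)$.

Let $g_\nu(x)=\int_0^\infty{\rm Tr}\,[x(\nu+r)^{-1}x(\nu+r)^{-1}]\,dr$. This positive quadratic form decreases with $\nu$ and is homogeneous of degree $-1$ in $\nu$. It satisfies

$$D(\rho\|\nu)=\int_0^1(1-s)\,g_{s\rho+(1-s)\nu}(\rho-\nu)\,ds .$$

Put $\bar\rho=E\rho$ and define the norm $N(x)^2=\int_0^1(1-s)\,g_{s\rho+(1-s)\bar\rho}(x)\,ds$. Then $N(\rho-\bar\rho)^2=D(\rho|E)$ and $N(x)^2\le g_{\bar\rho}(x)$.

Write $\Psi=0.9E+0.1\Psi'$, where $\Psi'\le_{\rm cp}2E$ is a channel fixing $\bar\rho$. The state $\omega=\Psi'\rho$ obeys $\omega\le2\bar\rho$, so

$$N(\omega-\bar\rho)^2\le g_{\bar\rho}(\omega-\bar\rho)\le4D(\omega\|\bar\rho)\le4D(\rho|E).$$

Since $\rho-\Psi\rho=(\rho-\bar\rho)-0.1(\omega-\bar\rho)$, the triangle inequality gives $N(\rho-\Psi\rho)^2\ge0.64\,D(\rho|E)$. Finally, $\Psi\rho\le1.1\bar\rho$ implies $D(\rho\|\Psi\rho)\ge N(\rho-\Psi\rho)^2/1.1$. ∎

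Let $E_I^0$ and $E_I^1$ be the products of the twirls on the even and on the odd pairs contained in $I$. We now prove an even/odd factorization of the entropy. The classical analogue is due to Caputo and Parisi [22], and coverings by logarithmic blocks appear in Ref. [23].

**Lemma B3.** *There are constants $b,k_0$ such that, for $|I|\ge k_0$,*

$$D(\rho|E_I)\le b\log|I|\;\big[D(\rho|E_I^0)+D(\rho|E_I^1)\big]. \tag{B2}$$

*Proof.* **Fixed length.** The maps $E_I^0$ and $E_I^1$ are orthogonal projections for the Hilbert–Schmidt inner product. By (G), for $|I|\ge k_0$ their ranges intersect in the range of $E_I$. Hence $(E_I^0E_I^1)^k\to E_I$ in a faithful representation, and the Choi operators converge too. The Choi operator of $E_I$ is strictly positive, so Lemma B2 applies for some $k$. This gives a finite constant for each length, valid in all representations.

**Disjoint intervals.** Suppose the inequality holds with constant $c$ on disjoint intervals $B_1,\dots,B_q$. Let $E_{<j}=\prod_{i<j}E_{B_i}$ and $E^s_{<j}=\prod_{i<j}E^s_{B_i}$. Then

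$$\begin{aligned}
D\Big(\rho\,\Big|\prod_jE_{B_j}\Big)&=\sum_jD(E_{<j}\rho|E_{B_j})\le c\sum_{s,j}D(E_{<j}\rho|E^s_{B_j})\\
&\le c\sum_{s,j}D(E^s_{<j}\rho|E^s_{B_j})=c\sum_sD\Big(\rho\,\Big|\prod_jE^s_{B_j}\Big).
\end{aligned}$$

The equalities are the chain rule. The second inequality uses $E_{<j}=E_{<j}E^s_{<j}$ and consequence 2. If all $B_j$ lie in $I$, consequence 1 bounds the result by $c\sum_sD(\rho|E_I^s)$.

**Induction.** Let $|I|=L$ and $\ell=\lceil\kappa\log L\rceil$, with $\kappa$ fixed so that $L\eta_\ell\to0$. Cut $I$ into segments with lengths between $\ell$ and $2\ell$, and let $B_j$ be the union of segments $j$ and $j+1$. Put $E_1=\prod_{j\ \rm odd}E_{B_j}$ and $E_2=\prod_{j\ \rm even}E_{B_j}$, so that

$$E_1E_2=\cdots E_{B_3}E_{B_1}E_{B_2}E_{B_4}\cdots .$$

Start from the middle and apply Lemma B1 alternately on the left and on the right. This places $E_1E_2$ between $(1\mp\eta_\ell)^LE_I$. For large $L$, Lemma B2 therefore applies with $k=1$.

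Each $B_j$ has length between $2\ell$ and $4\ell<L$. The induction hypothesis and the previous step give the constant $4b\log(4\ell)$ for $I$. This is at most $b\log L$ once $L$ exceeds a threshold independent of $b$. Choose $b$ to cover the finitely many lengths between $k_0$ and that threshold. ∎

Consider $t$ consecutive layers and an interval $I$ of $2t$ strands. Let $J_t\supset I$ be the smallest union of pairs of layer $t$ containing $I$. Obtain $J_s$ from $J_{s+1}$ by adding one strand at each end. The *trapezoid* of $I$ consists of the gates of layer $s$ inside $J_s$, for $s=1,\dots,t$. Its base has $|J_1|\le4t$. It can be applied before all other gates of these layers, and those other gates do not touch $I$.

**Lemma B4.** *The channel $\Phi_I$ of the trapezoid satisfies $\|E_I\Phi_I-\Phi_I\|_\diamond\to0$ as $t\to\infty$.*

*Proof.* Let $\rho_s$ be the state after layer $s$ of the trapezoid, and put $c=b\log(4t)$. The state $\rho_s$ is invariant under the twirls of layer $s$ inside $J_{s+1}$. One term in Eq. (B2) therefore vanishes, and

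$$D(\rho_s|E_{J_{s+1}})\le c\,D(\rho_s\|\rho_{s+1}).$$

The chain rule and consequence 1 then give

$$D(\rho_{s+1}|E_{J_{s+1}})\le(1-1/c)\,D(\rho_s|E_{J_s}).$$

To bound the initial value, note that $E_J$ has Kraus operators $e^z_{ij}/\sqrt{n_z}$. The coefficients of the identity in this basis have squared norm $\sum_zn_z^2=\dim P_J\le\delta^{2|J|}$. Hence $\rho\le\delta^{2|J|}E_J\rho$ for every $\rho$, and

$$D(\rho_t|E_I)\le8t\log\delta\;\exp\!\Big(-\frac{t-1}{b\log 4t}\Big).$$

This holds for every input and reference system. Pinsker's inequality completes the proof. ∎

## Appendix C: Equivalence to the Levin–Wen map

**Lemma C1.** *Let $V,V'$ be the isometries of two gates on $X_J$. Suppose their channels differ by at most $\varepsilon^2$ in diamond norm, in a faithful representation of $P_J$, with $\varepsilon<1/4$. After enlarging their common record, there are unitaries $R$ on the record and $W\in P_J\otimes B({\rm record})$ with*

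$$WRV=V',\qquad\|W-1\|\le4\varepsilon .$$

*Proof.* The continuity theorem for Stinespring dilations [26] gives, on a sufficiently large record, a unitary $R$ with $\|RV-V'\|\le\varepsilon$. Replace $V$ by $RV$. Put $p=VV^\dagger$, $p'=V'V'^\dagger$ and

$$x=V'V^\dagger+(1-p')(1-p)=1+(V'-V)V^\dagger-V'(V'-V)^\dagger(1-p).$$

Then $\|x-1\|\le2\varepsilon$, $xV=V'$ and $x^\dagger xV=V$. The unitary $W=x(x^\dagger x)^{-1/2}$ has the stated properties. ∎

**Proof of Theorem 2.** Cut the ring into blocks of $t$ strands, each carrying $Z=(X\bar X)^{t/2}$. Cut the layers into periods of $t$ layers. A *cell* consists of the registers above one block in one period. In this proof, "local" and "bounded" refer to bounds, in units of cells and blocks, that are **independent of $t$**, $n$ and $T$.

We extend each gate to a unitary in $P_J\otimes B({\rm record})$ acting on a record initialized in $|0\rangle$. This is possible because equivalent projections in a finite-dimensional C\*-algebra are unitarily equivalent. Initialized registers are left implicit.

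**Step 1: the comparison gates.** For large $t$, the central weight $\tau_Z$ is regular by Eq. (B1). For each pair $I$ of adjacent blocks, let $F_I$ be the reset on $I$ with weight $\tau_Z$ on both output blocks. Give it a new record and call its unitary $U_I$. Let $F$ consist of these gates on the even pairs of blocks, followed by those on the odd pairs.

By Eq. (B1), $\tau_Z\otimes\tau_Z/\mathcal D$ and $\tau_I$ agree up to a relative error $O(\lambda^t)$. The channels of $F_I$ and $E_I$ therefore differ by $O(\lambda^t)$ in diamond norm. With Lemma B4, we conclude that following the trapezoid of $I$ by $F_I$ changes its channel by at most $\varepsilon(t)^2$, where $\varepsilon(t)\to0$.

**Step 2: inserting $F$ after one period.** Let $S$ be the isometry of one period. Apply Lemma C1 to the trapezoid of $I$ with and without $F_I$. The remaining gates of the period commute with $U_I$ and with the resulting record unitary $R_I$. Conjugating $W$ by those gates, we obtain

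$$W_IR_IU_I\,S=S,\qquad\|W_I-1\|\le4\varepsilon . \tag{C1}$$

The unitary $W_I$ is local and acts symmetrically on the strands. The unitary $R_I$ acts only on the records of the trapezoid and the record of $F_I$.

Apply the operators $W_IR_IU_I$ to $S$ for all $I$, even pairs first. They can be arranged in a bounded number of rounds with disjoint supports. By Eq. (C1), the result is still $S$.

Move every $W_I$ to the left. This conjugates it by a circuit of bounded depth, so it remains local and equally close to the identity. Since $U_I$ commutes with $R_{I'}$ for $I'\ne I$, the $R_I$ can then be moved to the left of all the $U_I$. This gives

$$S=\tilde W\tilde R\,F\,S ,$$

where $\tilde W$ is a bounded-depth circuit of gates within $4\varepsilon$ of the identity, and $\tilde R$ is a bounded-depth circuit on records.

**Step 3: removing the original gates.** The $t$ layers of $S$ can be grouped into a depth-two circuit of local unitaries: disjoint trapezoids of width $O(t)$, followed by the gates between them. Apply Lemma A2 to each of these unitaries. It gives $FS=\hat SF$ for a bounded-depth circuit $\hat S$ on the records. Therefore

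$$S=\tilde W\,C\,F , \tag{C2}$$

where $C=\tilde R\hat S$ is a bounded-depth circuit on the registers of this period and does not act on the strands.

**Step 4: composing the periods.** Write Eq. (C2) for the periods $p=1,\dots,m$, with $m=T/t$. Lemma A2 gives $F_{p+1}\tilde W_p=\hat W_pF_{p+1}$. The circuit $\hat W_p$ acts only on the registers of periods $p$ and $p+1$, and its gates are local and within $4\varepsilon$ of the identity.

The $C_p$ act on disjoint registers. Put $W'_p=C_{p+1}\hat W_pC_{p+1}^\dagger$. Then

$$\mathcal G^{(T)}=\big(\tilde W_mW'_{m-1}\cdots W'_1\big)\,\big(C_m\cdots C_1\big)\,F_m\cdots F_1 . \tag{C3}$$

The second factor has bounded depth. The first is an ordered product $g_M\cdots g_1$ of local gates within $4\varepsilon$ of the identity. Each of these overlaps at most $\Delta_0$ others, with $\Delta_0$ independent of $t$.

**Step 5: the resets give the Levin–Wen map.** Let $Z_0=\bigoplus_{c\in{\rm Irr}\,\mathcal C_0}c$, with weight $\bigoplus_cd_c$, and embed it in $Z$. By Appendix A, replacing an internal edge $(Z,\tau_Z)$ by $Z_0$ is a unitary on the records at its two ends.

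Each gate in the last row can likewise be replaced by a reset with outputs $Z_0$, followed by one reset $Z_0\to Z$ on each output. These last resets extend to symmetric unitaries on single blocks and their records. Hence $F_m\cdots F_1$ equals $\mathcal G_{\rm LW}$ up to a circuit of bounded depth.

**Step 6: the first factor of Eq. (C3) is quasi-local.** Write $g_k=e^{ih_k}$ with $\|h_k\|\le\theta=8\varepsilon$. Consider the path $e^{ish_M}\cdots e^{ish_1}$ for $0\le s\le1$. Its generator is

$$\sum_k(1+\partial_M)\cdots(1+\partial_{k+1})(h_k),\qquad\partial_l={\rm Ad}\,e^{ish_l}-{\rm id}.$$

Each $\partial_l$ has norm at most $2\theta$ and annihilates operators supported away from $g_l$.

Expand the product. A term with $j$ factors $\partial_l$ vanishes unless those gates, together with $g_k$, form a connected set in the overlap graph. There are at most $(e\Delta_0)^j$ such sets containing $g_k$. These terms therefore have total norm at most $\theta(2e\Delta_0\theta)^j$, and they are supported within $O(j+1)$ cells of $g_k$.

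Since $\Delta_0$ is independent of $t$, we have $2e\Delta_0\theta<\frac12$ for all large $t$. The generator then has exponentially decaying interactions, uniformly in $n$ and $T$. The same expansion shows that conjugation maps local operators to operators with exponential tails. Circuits of bounded depth are also finite-time local evolutions, so Eq. (4) follows.

**Step 7: the Hamiltonian.** Let $H_{\rm LW}$ be the commuting projector Hamiltonian whose kernel is the image of $\mathcal G_{\rm LW}\otimes|0\rangle$. It contains the Levin–Wen terms, together with on-site terms fixing the ancillas and the embedding $Z_0\subset Z$. Put

$$H=\langle0|\,UH_{\rm LW}U^\dagger\,|0\rangle ,$$

where $|0\rangle$ is the ancilla state on the left of Eq. (4). Each term of $H$ is positive, has exponential tails and annihilates the image of $\mathcal G^{(T)}$.

Let $\Pi$ project onto that image. By Eq. (4), $UH_{\rm LW}U^\dagger\ge1-\Pi\otimes|0\rangle\langle0|$. Hence $H\ge1-\Pi$, which gives both the ground space and the gap. ∎

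## Appendix D: A gauging with power-law correlations

For the algebra of Proposition 3 we have $\delta=2$, and $A$ is the sum of two inequivalent irreducible representations. Both two-strand algebras are therefore spanned by $1$ and the Jones projection $e_i$.

The $e_i$ generate the Temperley–Lieb algebra at $\delta=2$. With its Markov trace, this is the algebra generated by the nearest-neighbour swaps $s_{i,i+1}=1-2e_i$ on $(\mathbb C^2)^{\otimes|I|}$, with the normalized matrix trace. For the transpositions $s_x$ of unordered pairs $x$ of strands,

$${\rm tr}\,s_x=\tfrac12,\qquad{\rm tr}(s_xs_y)=\tfrac14+\tfrac34\,\delta_{xy}. \tag{D1}$$

The maximally mixed state on $\mathcal K$ is invariant under every twirl. On $P_I$ it gives a minimal projection of charge $c$ the probability $n_{\bar c}(X_{I^c})/\dim\mathcal K$. Equation (B1), which does not use (G), shows that this tends to $d_c\delta^{-|I|}$ as $n\to\infty$. The limiting state is therefore the Markov trace.

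Each twirl is $a\mapsto\frac12(a+s_{i,i+1}\,a\,s_{i,i+1})$. On the transpositions, the even and odd layers $E^0,E^1$ thus act as symmetric stochastic matrices that are projections. The matrix $M=E^0E^1E^0$ is symmetric and stochastic as well.

The Pauli $Z$ operator of a matter qubit records the value of $-s_x$ on the pair $x$ below it. Take two qubits above the same even pair, $4j$ layers apart. Their correlation is ${\rm tr}\big(s_xM^{2j}(s_x)\big)$. By Eq. (D1), its connected part is

$$\tfrac34\,M^{2j}(x,x)=\tfrac34\sum_yM^j(x,y)^2\ \ge\ \tfrac34\,(4j+3)^{-2}.$$

The last step is the Cauchy–Schwarz inequality. Each end of the pair moves at most $2j+1$ steps under $M^j$, so at most $(4j+3)^2$ terms are nonzero.

Because the input is stationary, the two qubits can be placed arbitrarily far from both boundaries. In a Levin–Wen ground space, local bulk observables have the same expectation value in every state and are uncorrelated beyond a fixed distance. Equation (4) would then force exponential decay of bulk correlations for every input, pure or mixed. This contradicts the bound above. ∎
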